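\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ti}{\tilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Finite Gap Asymptotics\\ of the Toda Shock Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egorova and Michor proved that in its middle region the Toda shock wave is exponentially close to a two band solution, and they determined the phase of this solution in the presence of eigenvalues and resonances. We give a short proof of their theorem under the same assumptions. The maximum principle yields an a priori bound for the time dependent Jost solutions, and one application of the residue theorem on a torus turns this bound into the theta function asymptotics.
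\end{abstract}

\section{Introduction}

A Toda shock wave forms when the two halves of an infinite Toda chain are driven against each other. In Flaschka's variables it is the bounded solution of
\begin{gather}
\frac{\dd}{\dd t} b(n,t) = 2\big(a(n,t)^2 - a(n-1,t)^2\big),\nonumber\\
\frac{\dd}{\dd t} a(n,t) = a(n,t)\big(b(n+1,t) - b(n,t)\big),\qquad (n,t)\in\Z\times\R_+,\label{tl}
\end{gather}
whose initial data $a(n,0)>0$, $b(n,0)\in\R$ satisfy
\begin{gather}\label{decay}
\sum_{n=1}^\infty \E^{\rho n}\Big(\big|a(n,0)-\tfrac12\big|+|b(n,0)|+|a(-n,0)-a|+|b(-n,0)-b|\Big)<\infty
\end{gather}
with some constants
\begin{gather}\label{shock}
\rho>0,\qquad a>0,\qquad b+2a<-1.
\end{gather}
The Lax operator $(H(t)y)(n)=a(n-1,t)y(n-1)+b(n,t)y(n)+a(n,t)y(n+1)$ has a finite set $\si_{\rm d}$ of eigenvalues and the continuous spectrum
\begin{gather*}
\mathfrak S=\si_-\cup\si_+,\qquad \si_-=[b-2a,b+2a],\qquad \si_+=[-1,1].
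\end{gather*}

For a symmetric step, Venakides, Deift, and Oba~\cite{vdo} showed that the solution becomes $2$-periodic in a middle sector of the $(n,t)$ half plane, the VDO region. Egorova, Michor, and Teschl~\cite{emt} derived the leading terms for bands of arbitrary lengths from a vector Riemann--Hilbert problem (RHP), using the $g$-function technique of~\cite{dvz}. The error analysis was carried out in~\cite{empt} for the modulation region, and by Egorova and Michor~\cite{em} for the VDO region, with arbitrary eigenvalues and resonances. The proof in~\cite{em} deforms the RHP, solves a vector model problem, builds a matrix model solution with poles, shows that these poles cancel in the error vector, and estimates the error vector by a singular integral equation. Several of these steps are imported from~\cite{empt,emt}.

In this paper we obtain the main theorem of~\cite{em} from two observations. First, the trivial bound on the resolvent of $H(t)$ and the maximum principle control the Jost solutions for all large $t$ (Lemma~\ref{lem:apriori}). Second, once this is known, the residue theorem identifies them with theta functions up to an exponentially small error (Lemma~\ref{lem:res}). In particular, the proof uses
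\begin{itemize}\itemsep=0pt
\item no inverse scattering theory and no uniqueness theorem for RHPs,
\item no matrix model solution and no singular integral equation,
\item no auxiliary contours around the eigenvalues,
\item no Baker--Akhiezer function and no Jacobi inversion.
\end{itemize}
Apart from classical function theory, we only rely on the textbook facts listed at the beginning of Section~\ref{sec2}.

To state the theorem we need some notation. Let $\mathcal R(\la)=(\la^2-1)((\la-b)^2-4a^2)$, and let $\mathcal R^{1/2}$ be the root in $\C\setminus\mathfrak S$ which behaves like $-\la^2$ at infinity. It is positive in the gap $(b+2a,-1)$ and negative on the rest of $\R\setminus\mathfrak S$. Set
\begin{gather*}
Y=2\int_{b+2a}^{-1}\frac{\dd\la}{\mathcal R^{1/2}},\qquad
\Gamma_1=\frac2Y\int_{b+2a}^{-1}\frac{\la^2\,\dd\la}{\mathcal R^{1/2}},\qquad
\Gamma_2=\frac2Y\int_{b+2a}^{-1}\frac{\la\,\dd\la}{\mathcal R^{1/2}},\\
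\tau=\frac{2\I}{Y}\int_{\si_-}\frac{\dd\la}{|\mathcal R|^{1/2}},\qquad
v_\infty=\frac1Y\int_{-\infty}^{b-2a}\frac{\dd\la}{|\mathcal R|^{1/2}},\qquad
\theta(v)=\sum_{m\in\Z}\E^{\pi\I m^2\tau+2\pi\I mv}.
\end{gather*}
The Abel differentials
\begin{gather}\label{diff}
\omega=\frac{\la-\Gamma_2}{\mathcal R^{1/2}}\,\dd\la,\qquad
\Omega_0=\frac{\la^2-\Gamma_1-b(\la-\Gamma_2)}{\mathcal R^{1/2}}\,\dd\la
\end{gather}
have zero integrals over the gap. Let $\Lambda\in\I\R$ and $U\in\I\R$ be their respective integrals over a \emph{clockwise} loop around $\si_-$. The finite gap solution with spectrum $\mathfrak S$ and phase $\Delta\in\R$ is (cf.~\cite[Chapters~9 and~13]{tjac})
\begin{gather}
\hat a(n,t,\Delta)=\ti a\,\frac{\sqrt{\theta(Z_{n-1})\theta(Z_{n+1})}}{\theta(Z_n)},\qquad
\hat b(n,t,\Delta)=\ti b+\frac1Y\bigg(\frac{\theta'(Z_{n-1})}{\theta(Z_{n-1})}-\frac{\theta'(Z_n)}{\theta(Z_n)}\bigg),\nonumber\\
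Z_n=\frac{n\Lambda+tU}{2\pi\I}-\frac{\Delta}{2\pi}+\frac12-v_\infty,\label{defab}
\end{gather}
where $\ti a$ is the logarithmic capacity of $\mathfrak S$ and $\ti b=b-\Gamma_2$.

The sectors of the VDO region are described by the $g$-function
\begin{gather*}
g(\la,\xi)=\int_1^\la(\Omega_0+\xi\omega),\qquad \xi\in\R.
\end{gather*}
Let $\la_1<\dots<\la_\aleph$ be the eigenvalues in the gap, and put $\la_0=b+2a$, $\la_{\aleph+1}=-1$. Define $\xi_1,\dots,\xi_\aleph$ by the linear equations $\re g(\la_k,\xi_k)=0$, and let
\begin{gather*}
\xi_0=b+\frac{\Gamma_1-(b+2a)^2}{b+2a-\Gamma_2},\qquad
\xi_{\aleph+1}=b+\frac{1-\Gamma_1}{1+\Gamma_2},\qquad
\mathcal I_\varepsilon^j=[\xi_j+\varepsilon,\xi_{j-1}-\varepsilon].
\end{gather*}
We will see in Lemma~\ref{lem:g} that $\xi_{\aleph+1}<\dots<\xi_1<\xi_0$.

The phases depend on the initial data. With $(a_+,b_+)=(\frac12,0)$ and $(a_-,b_-)=(a,b)$, introduce $z_\pm(\la)$ by $\la=b_\pm+a_\pm(z_\pm+z_\pm^{-1})$, $|z_\pm|\le1$. Let $\psi_\pm$ be the Jost solutions of $H(0)\psi=\la\psi$, normalized by $z_\pm^{\mp n}\psi_\pm(n)\to1$ as $n\to\pm\infty$, and let
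\begin{gather}\label{defchi}
W=a(n,0)\big(\psi_-(n)\psi_+(n+1)-\psi_-(n+1)\psi_+(n)\big),\qquad
|\chi|=\frac{|\mathcal R|^{1/2}}{|W|^2}\quad\text{on }\si_-.
\end{gather}
Write $z=z_+$, $z_k=z(\la_k)$, $q=z(b-2a)$, $q_1=z(b+2a)$. A band edge is resonant if $W$ vanishes there. Put $\ell_0=1$ if $b-2a$ is resonant and $\ell_0=-1$ otherwise, define $\ell_1$ in the same way for $b+2a$, and let $\ell=(\ell_0+\ell_1)/2$. Finally, set
\begin{gather}
\beta_p=\frac{1-pz}{z-p},\qquad Q^4=\beta_q^{\ell_0}\beta_{q_1}^{\ell_1},\qquad
\Pi_j=\prod_{\mu\in\si_{\rm d},\ \mu<\la_j}\beta_{z(\mu)},\nonumber\\
\Delta_j=\frac2Y\int_{\si_-}\log\frac{|\chi|}{|Q\,\Pi_j|^2}\,\frac{\dd\la}{|\mathcal R|^{1/2}}+\ell\pi,\qquad j=1,\dots,\aleph+1.\label{Deltaj}
\end{gather}

\begin{Theorem}[Egorova--Michor \cite{em}]\label{thm:main}
Assume \eqref{tl}--\eqref{shock}. For every sufficiently small $\varepsilon>0$ there is $C(\varepsilon)>0$ such that, for $j=1,\dots,\aleph+1$,
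\begin{gather}\label{estim}
a(n,t)=\hat a(n,t,\Delta_j)+O\big(\E^{-C(\varepsilon)t}\big),\qquad
b(n,t)=\hat b(n,t,\Delta_j)+O\big(\E^{-C(\varepsilon)t}\big)
\end{gather}
as $t\to\infty$, uniformly for $\frac nt\in\mathcal I_\varepsilon^j$. An eigenvalue $\la_j$ in the gap changes the phase by
\begin{gather}\label{shift}
\Delta_j-\Delta_{j+1}=2\,\frac{\int_{q_1}^q\log\big|\frac{z_js-1}{s-z_j}\big|\,|\ti{\mathcal P}(s)|^{-1}\dd s}{\int_{-1}^{q_1}|\ti{\mathcal P}(s)|^{-1}\dd s},
\end{gather}
where $\ti{\mathcal P}(s)^2=(s-q)(s-q_1)(s-q_1^{-1})(s-q^{-1})$.
\end{Theorem}

\begin{Remark}
$(i)$ This is \cite[Theorem~1.1]{em}, with the same hypotheses, sectors, and error terms. Three normalizations printed there have to be corrected or made explicit, and the proof below determines all of them.
\begin{itemize}\itemsep=0pt
\item The formula for $\chi$ in~\cite{em} lacks a factor $a/2$. This factor is present in~\cite{empt} and is included in~\eqref{defchi}.
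\item In~\cite{em} the cycle around $\si_-$ is declared counterclockwise. However, \eqref{defab} satisfies the second equation of~\eqref{tl} only if $U=-4\pi\I/Y$, and this is the clockwise period.
\item In~\cite{em} the phase is an oriented integral along one side of $[q_1,q]$. We read $Q^{-2}$ in it as $|Q|^{-2}$, and we choose the sign which agrees with the shift formula of~\cite{em} when $\ti{\mathcal P}>0$ on $(-1,q_1)$.
\end{itemize}

$(ii)$ The $g$-function, the analytic continuation of the scattering relations, and the factors $Q$, $\Pi_j$, $F$ come from~\cite{em,empt,emt}. We prove what we need about them. The function $F$ is a multivalued Szeg\H{o} function in the sense of Widom~\cite{widom}.

$(iii)$ Gluing two exact solutions into one scalar function with a small jump on a Riemann surface, and absorbing a small multiple of its maximum, is the idea of Nuttall's method for orthogonal polynomials~\cite{nuttall}; see~\cite{ava,ks} for varying weights. Piorkowski and Teschl~\cite{pt} treated the model problem of the KdV shock wave as a scalar problem on a torus, and Piorkowski~\cite{p} used a priori estimates in place of local parametrices. The step which we have not found in earlier work is the derivation of the a priori bound from the resolvent in Lemma~\ref{lem:apriori}.
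\end{Remark}

\section{Notations and the scattering relations on a strip}\label{sec2}

Set $r_\pm=a_\pm(z_\pm^{-1}-z_\pm)$. Then $r_\pm^2=(\la-b_\pm)^2-4a_\pm^2$, $r_\pm\sim\la$ at infinity, and $\mathcal R^{1/2}=-r_+r_-$. We take the following standard facts from~\cite[Chapters~1, 2, 10, and~12]{tjac}.
\begin{itemize}
\item {\it The Jost solutions.} Each $z_\pm^{\mp n}\psi_\pm(n)$ is a power series in $z_\pm$ with real coefficients and nonzero constant term. Under~\eqref{decay} it converges for $|z_\pm|<\E^{\rho/2}$. In particular, $W/\la$ has a finite nonzero limit at infinity.

\item {\it The time evolution.} The operators $H(t)$ are self-adjoint and unitarily equivalent. Every solution of $H(0)\psi=\la\psi$ is the initial value of a unique solution of the Lax system
\begin{gather}\label{lax}
H(t)\Psi=\la\Psi,\qquad \partial_t\Psi(n)=a(n,t)\Psi(n+1)-a(n-1,t)\Psi(n-1).
\end{gather}
The value $\Psi(n,t)$ is a linear combination of $\psi(0)$ and $\psi(1)$ whose coefficients are real entire functions of $\la$. Square summability near $+\infty$ or $-\infty$ is preserved in time. The Wronskian $\langle f,h\rangle=a(n,t)(f(n)h(n+1)-f(n+1)h(n))$ of two solutions of~\eqref{lax} depends neither on $n$ nor on $t$.

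We write $\Psi_\pm=\Psi_\pm(n,t)$ for the solutions with initial values $\psi_\pm$. Thus $\langle\Psi_-,\Psi_+\rangle=W$.

\item {\it The resolvent.} The $n$-th diagonal entry $G$ of $(H(t)-\la)^{-1}$ satisfies
\begin{gather}\label{green}
G=\frac{\Psi_+\Psi_-}{W},\qquad |G|\le\frac1{\dist(\la,\mathfrak S\cup\si_{\rm d})},\qquad \lim_{\la\to\infty}\la G=-1.
\end{gather}
The zeros of $W$ in $\C\setminus\mathfrak S$ are the points of $\si_{\rm d}$, and they are simple. At each of them $\psi_+=\gamma\psi_-$ with a constant $\gamma\ne0$, and hence $\Psi_+=\gamma\Psi_-$ for all $n$ and $t$.
\end{itemize}

\begin{Lemma}\label{lem:inf}
For fixed $n$ and $t$, the functions $\la^{\pm n}\E^{\pm t\la}\Psi_\pm(n,t)$ are bounded as $\la\to\infty$, and
\begin{gather}\label{weyl}
\frac{\Psi_+(n,t)}{\Psi_+(n-1,t)}=\frac{a(n-1,t)}{\la}\bigg(1+\frac{b(n,t)}{\la}+O\big(\la^{-2}\big)\bigg).
\end{gather}
\end{Lemma}

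\begin{proof}
Let $|\la|>\|H(0)\|$ and let $H_n$ be the restriction of $H(t)$ to $\ell^2([n,\infty))$. On this half axis $(\la-H_n)\Psi_+=a(n-1,t)\Psi_+(n-1,t)\delta_n$. Hence $\Psi_+(n-1,t)\neq0$, and the Neumann series gives~\eqref{weyl}. Likewise $\Psi_-(n-1,t)/\Psi_-(n,t)=O(\la^{-1})$. By~\eqref{lax},
\begin{gather*}
\frac{\partial_t\Psi_+(n)}{\Psi_+(n)}=b(n,t)-\la+2a(n,t)\frac{\Psi_+(n+1)}{\Psi_+(n)}=-\la+O(1)
\end{gather*}
uniformly in $t$, and similarly $\partial_t\Psi_-(n)/\Psi_-(n)=\la+O(1)$. It remains to integrate in $t$ and to note that $\la^{\pm n}\psi_\pm(n)$ is bounded.
\end{proof}

From now on our variable is the elliptic integral
\begin{gather}\label{defv}
v=\frac1Y\int_{b-2a}^\la\frac{\dd\la}{\mathcal R^{1/2}},\qquad\text{so that}\qquad
v-v_\infty=\frac1{Y\la}+O\big(\la^{-2}\big)\quad\text{as }\la\to\infty.
\end{gather}
Its inverse $\la(v)$ is an even elliptic function with periods $1$ and $\tau$. It maps the strip
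\begin{gather*}
S=\big\{0<\re v<\tfrac12\big\},
\end{gather*}
taken modulo $\tau$, conformally onto $\ol\C\setminus\mathfrak S$. The lines $L_-=\{\re v=0\}$ and $L_+=\{\re v=\frac12\}$ cover $\si_-$ and $\si_+$ twice per period, and the band edges are double values of $\la(v)$. The shift $v\mapsto v+\tau$ corresponds to a counterclockwise loop around $\si_-$.

We regard $z_\pm$, $r_\pm$, $\Psi_\pm$, and $W$ as $\tau$-periodic functions of $v\in S$. They continue holomorphically to the closed strips
\begin{gather*}
S_\pm=\{v\colon \dist(v,L_\pm)\le\delta\}
\end{gather*}
for a small $\delta>0$ which does not depend on $n$ and $t$. We choose $\delta$ such that $S_+$ and $S_-$ are disjoint and contain no point with $\la(v)\in\si_{\rm d}\cup\{\infty\}$. Let $\mathcal C_\pm$ be the boundary line of $S_\pm$ which lies in $S$, and put
\begin{gather*}
f^*(v)=f(-v)\quad\text{in }S_-,\qquad f^*(v)=f(1-v)\quad\text{in }S_+.
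\end{gather*}
We call $f$ \emph{real} if $f(\ol v)=\ol{f(v)}$. All functions just listed are real, and a real function satisfies $f^*=\ol f$ on $L_\pm$.

\begin{Lemma}\label{lem:scat}
For all $n$ and $t$,
\begin{gather}\label{scat}
r_\pm\Psi_\mp=W^*\Psi_\pm-W\Psi_\pm^*\qquad\text{in }S_\pm.
\end{gather}
On $L_\pm$ the function $W$ can vanish only at the band edges, and only to first order in $v$.
\end{Lemma}

\begin{proof}
In $S_\pm$ we have $\la^*=\la$, $z_\pm^*=z_\pm^{-1}$, and $z_\mp^*=z_\mp$. Hence $\Psi_\pm^*$ solves~\eqref{lax} and $\Psi_\mp^*=\Psi_\mp$. Taking $t=0$, $v\in L_\pm$, and $n\to\pm\infty$, we find $\langle\Psi_\pm,\Psi_\pm^*\rangle=\pm r_\pm$. So both sides of~\eqref{scat} have the same Wronskians with $\Psi_\pm$ and with $\Psi_\pm^*$, which proves~\eqref{scat}. On $L_\pm$ it gives $|r_\pm\Psi_\mp|\le2|W\Psi_\pm|$. Since $\Psi_\mp$ is a nontrivial solution, $W$ vanishes there at most to the order of $r_\pm$.
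\end{proof}

\section[g-function and an a priori estimate]{$\boldsymbol g$-function and an a priori estimate}\label{sec3}

The differentials~\eqref{diff} are imaginary along the bands and have zero integrals over the gap. Therefore $\re g$ is single valued and vanishes on $\mathfrak S$. For the same reason, if $B=\exp\int_1^\la\omega$, then $-\log|B|$ is the Green function of $\ol\C\setminus\mathfrak S$ with pole at infinity. Thus $|B|<1$ off $\mathfrak S$. Expanding~\eqref{diff} at infinity we get
\begin{gather}\label{Binf}
B=\frac{\ti a}{\la}\bigg(1+\frac{\ti b}{\la}+O\big(\la^{-2}\big)\bigg),\qquad \int_1^\la\Omega_0=-\la+O(1).
\end{gather}
Moreover,
\begin{gather}\label{harm}
\frac{\Lambda}{2\pi\I}=1-2v_\infty,
\end{gather}
because both sides equal the harmonic measure of $\si_-$ at infinity: the left side is the normalized flux of the Green function through $\si_-$, and the right side is the value of $1-2\re v$ at $v_\infty$.

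For $\xi=\frac nt$, the function $\E^{tg}=B^n\exp\big(t\int_1^\la\Omega_0\big)$ is a single valued real function of $v$, and it has modulus one on $L_\pm$. Hence
\begin{gather}\label{gsym}
\big(\E^{tg}\big)^*=\E^{-tg}\quad\text{in }S_\pm,\qquad \E^{tg(v+\tau)}=\E^{-n\Lambda-tU}\E^{tg(v)}.
\end{gather}
By Lemma~\ref{lem:inf} and~\eqref{Binf}, the functions $\Psi_\pm\E^{\mp tg}$ have removable singularities at $v_\infty+\tau\Z$. So they are holomorphic in $S$.

\begin{Lemma}\label{lem:g}
We have $\xi_{\aleph+1}<\dots<\xi_1<\xi_0$. Given $\varepsilon>0$, one can choose $\delta>0$ and $c>0$ such that for all $\xi\in\mathcal I_\varepsilon^j$
\begin{alignat*}{2}
&\re g\ge c\quad&&\text{on $\mathcal C_-$ and at the eigenvalues less than $\la_j$},\\
&\re g\le -c\quad&&\text{on $\mathcal C_+$ and at all other eigenvalues}.
\end{alignat*}
\end{Lemma}

\begin{proof}
We have $\dd g=P\,\dd\la/\mathcal R^{1/2}=YP\,\dd v$ with $P(\la)=\la^2-\Gamma_1+(\xi-b)(\la-\Gamma_2)$. Here $b+2a<\Gamma_2<-1$ and
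\begin{gather*}
P(b+2a)=(\Gamma_2-b-2a)(\xi_0-\xi),\qquad P(-1)=(-1-\Gamma_2)(\xi-\xi_{\aleph+1}).
\end{gather*}
Since $P$ is convex and changes sign in the gap, at least one of these two values is positive for every $\xi$. Hence $\xi_{\aleph+1}<\xi_0$, and $P$ has two distinct zeros in the gap if and only if $\xi\in(\xi_{\aleph+1},\xi_0)$.

Take such a $\xi$. Then $P>0$ outside the gap, so $\re g$ is positive to the left of $\si_-$ and negative to the right of $\si_+$. Across the gap, $\re g$ starts at $0$, increases, decreases, and increases again to~$0$. Thus there is a point $\mu_0(\xi)$ in the gap such that $\re g$ has the sign of $\mu_0(\xi)-\la$ on all of $\R\setminus\mathfrak S$. Since $\partial_\xi\re g=\log|B|<0$, the function $\mu_0$ is strictly decreasing.

For $1\le k\le\aleph$, Rolle's theorem shows that $\xi_k\in(\xi_{\aleph+1},\xi_0)$, and then $\mu_0(\xi_k)=\la_k$. This orders the $\xi_k$ and gives $\la_{j-1}<\mu_0(\xi)<\la_j$ for $\xi\in\mathcal I_\varepsilon^j$. Finally, $\re g=0$ and $\dd g/\dd v=YP>0$ on $L_\pm$. The uniform inequalities follow by periodicity and compactness.
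\end{proof}

We now fix $\varepsilon$, $j$, $\delta$, $c$ and let $\xi=\frac nt\in\mathcal I_\varepsilon^j$. The constants $C$ and the $O$-terms below depend only on $\varepsilon$ and the initial data. The key to the proof is the following

\begin{Lemma}\label{lem:apriori}
For all sufficiently large $t$ we have $\big|(1-z_\mp^2)\Psi_\pm\E^{\mp tg}\big|\le C$ in $S$.
\end{Lemma}

\begin{proof}
Let $M=M(n,t)<\infty$ be the maximum of $|(1-z_-^2)\Psi_+|$ and $|(1-z_+^2)\Psi_-|$ over $L_+\cup L_-$. The two functions in the lemma are holomorphic in $S$ and have $\tau$-periodic moduli. By the maximum principle they are bounded by $M$. Lemma~\ref{lem:g} then gives
\begin{gather*}
|\Psi_\pm|\le CM\E^{-ct}\qquad\text{on }\mathcal C_\pm.
\end{gather*}
Multiply~\eqref{scat} by $\Psi_\pm/W$ and use~\eqref{green}. We obtain
\begin{gather*}
|\Psi_\pm\Psi_\pm^*|=\bigg|\frac{W^*}{W}\Psi_\pm^2-r_\pm G\bigg|\le C\big(M^2\E^{-2ct}+1\big)\qquad\text{on }\mathcal C_\pm.
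\end{gather*}
The product $\Psi_\pm\Psi_\pm^*$ is holomorphic in $S_\pm$, $\tau$-periodic, and invariant under $*$. So the same bound holds on both boundary lines of $S_\pm$, and therefore on $L_\pm$, where the product equals $|\Psi_\pm|^2$. On $L_\pm$ we also have
\begin{gather*}
a_\pm\big|(1-z_\pm^2)\Psi_\mp\big|=|r_\pm\Psi_\mp|\le2|W\Psi_\pm|.
\end{gather*}
Altogether $M^2\le C(M^2\E^{-2ct}+1)$, and $M^2\le2C$ as soon as $C\E^{-2ct}\le\frac12$.
\end{proof}

In particular, $\Psi_\pm\E^{\mp tg}=O(1)$ on every compact subset of $S$.

\section{Reduction to a scalar problem on the torus}\label{sec4}

Recall that $\theta$ is even, $1$-periodic, and positive on $\R$ and on $\I\R$. Its zeros are simple and lie at $\frac{1+\tau}2+\Z+\tau\Z$, and
\begin{gather}\label{theta}
\theta(v+\tau)=\E^{-\pi\I\tau-2\pi\I v}\theta(v).
\end{gather}
In two steps we construct factors $D_\pm$, independent of $n$ and $t$, which remove the coefficients $r_\pm$ and $W$ from the leading terms of~\eqref{scat}.

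{\it Step 1}. Let $Q$ be the holomorphic fourth root of $Q^4$ in $S$ which is positive on $(0,\frac12)$. The function
\begin{gather*}
\varphi=\frac{|r_+r_-|}{|W Q\,\Pi_j|^2}
\end{gather*}
is continuous and positive on $\ol S\cap S_-$. Indeed, by Lemma~\ref{lem:scat} only a point $v_0$ over a band edge needs to be checked, and there both $|r_-|/|W|^2$ and $|Q|^2$ are asymptotic to positive multiples of $|v-v_0|^{-\ell_i}$, where $\ell_i$ is the index of that edge. On $L_-$ we have $\varphi=|\chi|/|Q\,\Pi_j|^2$.

Let $u$ be the $\tau$-periodic solution of the Dirichlet problem in $S$ with
\begin{gather*}
u=\tfrac12\log\varphi\quad\text{on }L_-,\qquad u=0\quad\text{on }L_+.
\end{gather*}
It is even in $\im v$, so it has a harmonic conjugate $\ti u$ which vanishes on $(0,\frac12)$. The integral of $u$ over a vertical period is an affine function of $\re v$ which vanishes at $\re v=\frac12$. By the Cauchy--Riemann equations, its slope is the increment of $\ti u$ over a period. Hence
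\begin{gather}\label{flux}
\ti u(v+\tau)-\ti u(v)=-2\int_0^{|\tau|}u(\I y)\,\dd y=-\frac2Y\int_{\si_-}\log\varphi\,\frac{\dd\la}{|\mathcal R|^{1/2}}=\ell\pi-\Delta_j.
\end{gather}
Under $v\mapsto v+\tau$ the point $z$ goes once counterclockwise around $[q_1,q]$, so that $\arg Q$ changes by $-\ell\pi$. Therefore the real function $F=Q\,\Pi_j\,\E^{u+\I\ti u}$ satisfies
\begin{gather}\label{Fper}
F(v+\tau)=\E^{-\I\Delta_j}F(v).
\end{gather}

\begin{Remark}
The computation~\eqref{flux} also applies to $\log|Q|$, whose boundary singularities are integrable. It gives $\frac2Y\int_{\si_-}\log|Q|^2\,|\mathcal R|^{-1/2}\dd\la=\ell\pi$. Thus $Q$ and $\ell\pi$ cancel in~\eqref{Deltaj}, and resonances affect the phase only through $|\chi|$.
\end{Remark}

{\it Step 2}. Set
\begin{gather*}
\kappa=\theta\big(v+\tfrac12\big)\bigg(\frac{\la-b+2a}{\la-b-2a}\bigg)^{1/4},\qquad
D_+=\kappa F,\qquad D_-=-\frac{r_+\kappa}{WF},
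\end{gather*}
where the root is holomorphic off $\si_-$ and equals $1$ at $\la=\infty$. The functions $D_\pm$ are real, meromorphic, and zero free in $S$. Their poles are simple. Those of $D_+$ lie over the eigenvalues less than $\la_j$, and those of $D_-$ lie over the other eigenvalues.

Consider the functions $h_\pm=r_+\kappa^2/r_\pm$, that is,
\begin{gather*}
h_+=\kappa^2,\qquad h_-=\frac{r_+\,\theta(v+\frac12)^2}{\la-b-2a}.
\end{gather*}
The function $h_\pm$ is holomorphic and zero free in $S_\pm$ and positive on $L_\pm$. For $h_-$ note that on $L_-$ the theta function is real, $r_+<0$, $\la\le b+2a$, and the double zeros of numerator and denominator at $\frac\tau2+\tau\Z$ cancel. By Step~1,
\begin{gather*}
\bigg|\frac{D_+^2}{h_+}\bigg|=|F|^2\to1\quad\text{as }v\to L_+,\qquad
\bigg|\frac{D_-^2}{h_-}\bigg|=\varphi\,\E^{-2u}\to1\quad\text{as }v\to L_-.
\end{gather*}
The reflection principle, applied to the real function $D_\pm h_\pm^{-1/2}$, shows that $D_\pm$ continues holomorphically to $S_\pm$ with $D_\pm D_\pm^*=h_\pm$. Since $D_+D_-=-r_\pm h_\pm/W$, we arrive at
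\begin{gather}\label{Drel}
D_\mp=-\frac{r_\pm}{W}\,D_\pm^*\qquad\text{on }\mathcal C_\pm.
\end{gather}

Now let $Z_n$ be given by~\eqref{defab} with $\Delta=\Delta_j$, and define
\begin{gather}\label{defX}
X_\pm(v)=X_\pm(v,n,t)=D_\pm\Psi_\pm\E^{\mp tg},\qquad x=Z_n+v_\infty\in\R.
\end{gather}

\begin{Lemma}\label{lem:X}
The function $X_\pm$ is meromorphic in $S\cup S_\pm$. For large $t$ it has the following properties, where the estimates are uniform for bounded $\im v$:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $X_\pm(v+\tau)=\E^{-\pi\I\tau-2\pi\I(v\mp x)}X_\pm(v)$;
\item[$(b)$] $X_\pm^*-X_\mp=O(\E^{-2ct})$ on $\mathcal C_\pm$;
\item[$(c)$] all poles of $X_\pm$ are simple, lie over $\si_{\rm d}$, and have residues $O(\E^{-2ct})$;
\item[$(d)$] $X_\pm(v_\infty)=O(1)$ and $X_+(v_\infty)X_-(v_\infty)=\kappa(v_\infty)^2>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $2\pi\I x=n\Lambda+tU-\I\Delta_j+\pi\I$, property $(a)$ follows from~\eqref{gsym}, \eqref{theta}, and~\eqref{Fper}. By~\eqref{Drel}, \eqref{scat}, and~\eqref{gsym},
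\begin{gather*}
X_\mp=-\frac{D_\pm^*}{W}\big(W^*\Psi_\pm-W\Psi_\pm^*\big)\E^{\pm tg}
=X_\pm^*-\frac{W^*D_\pm^*}{W}\big(\Psi_\pm\E^{\mp tg}\big)\E^{\pm2tg}\qquad\text{on }\mathcal C_\pm.
\end{gather*}
Lemmas~\ref{lem:g} and~\ref{lem:apriori} now give $(b)$. At a pole of $D_\pm$ we have $\pm\re g\ge c$ and $\Psi_+=\gamma\Psi_-$. So at this point
\begin{gather*}
\Psi_\pm\E^{\mp tg}=\gamma^{\pm1}\big(\Psi_\mp\E^{\pm tg}\big)\E^{\mp2tg}=O\big(\E^{-2ct}\big),
\end{gather*}
which proves $(c)$. Property $(d)$ follows from Lemma~\ref{lem:apriori}, the identity $X_+X_-=-r_+\kappa^2G$, and~\eqref{green}.
\end{proof}

\section{The residue theorem and conclusive analysis}\label{sec5}

Lemma~\ref{lem:X} says that, up to small jumps and small residues, $X_+(v)$ and $X_-(-v)$ are the two halves of one entire function with the periodicity of $\theta(x-v)$. The next lemma shows that this function is nearly a multiple of $\theta(x-v)$. Fix a closed disc $\mathbb D\subset S\setminus(S_+\cup S_-)$ centered at $v_\infty$ which contains no point over $\si_{\rm d}$.

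\begin{Lemma}\label{lem:res}
Uniformly for $w\in\mathbb D$,
\begin{gather}\label{key}
X_+(w)\,\theta(x+v_\infty)=X_-(v_\infty)\,\theta(x-w)+O\big(\E^{-2ct}\big).
\end{gather}
\end{Lemma}

\begin{proof}
The function $\theta_1(v)=\E^{\pi\I v}\theta\big(v+\frac{1+\tau}2\big)$ is odd and has simple zeros exactly at $\Z+\tau\Z$. It satisfies $\theta_1(v+1)=-\theta_1(v)$ and $\theta_1(v+\tau)=-\E^{-\pi\I\tau-2\pi\I v}\theta_1(v)$. Hence the kernel
\begin{gather*}
K(v)=\frac{\theta(v+x+v_\infty-w)}{\theta_1(v-w)\,\theta_1(v+v_\infty)}
\end{gather*}
is $1$-periodic, and $K(v+\tau)=\E^{\pi\I\tau+2\pi\I(v-x)}K(v)$. Since $x$ is real, $K$ is bounded uniformly in $x$ and $w$ as long as $\im v$ is bounded and $v$ stays away from the zeros of the denominator.

By Lemma~\ref{lem:X}$(a)$, the functions
\begin{gather*}
X_+(v)K(v),\quad \delta\le\re v\le\delta+\tfrac12,\qquad\text{and}\qquad
X_-(-v)K(v),\quad \delta-\tfrac12\le\re v\le\delta,
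\end{gather*}
are $\tau$-periodic. Apply the residue theorem on these two cylinders, add the results, and shift the line $\re v=\delta-\frac12$ by $1$. We find that $2\pi\I$ times the sum of all residues equals
\begin{gather*}
\int_\delta^{\delta+\tau}\big(X_-(-v)-X_+(v)\big)K(v)\,\dd v
+\int_{\delta+\frac12}^{\delta+\frac12+\tau}\big(X_+(v)-X_-(1-v)\big)K(v)\,\dd v.
\end{gather*}
Here $v\in\mathcal C_-$ in the first integral and $1-v\in\mathcal C_+$ in the second, so both are $O(\E^{-2ct})$ by~$(b)$. The residues over $\si_{\rm d}$ are $O(\E^{-2ct})$ by $(c)$. The only other poles are $w$ in the first cylinder and $-v_\infty$ in the second. Their residues add up to
\begin{gather*}
\frac{X_+(w)\,\theta(x+v_\infty)-X_-(v_\infty)\,\theta(x-w)}{\theta_1'(0)\,\theta_1(w+v_\infty)},
\end{gather*}
and~\eqref{key} follows.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. By~\eqref{harm} and~\eqref{defX},
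\begin{gather*}
x-v_\infty=Z_n,\qquad x+v_\infty=Z_{n-1}+1.
\end{gather*}
On $\R$ the function $\theta$ lies between two positive constants, and by Lemma~\ref{lem:X}$(d)$ so do the numbers $|X_\pm(v_\infty)|$. Put $w=v_\infty$ in~\eqref{key} and multiply by $X_+(v_\infty)$. Also differentiate~\eqref{key} at $w=v_\infty$, which preserves the error term by Cauchy's estimate. This gives
\begin{gather}\label{final}
X_+(v_\infty)^2=\kappa(v_\infty)^2\frac{\theta(Z_n)}{\theta(Z_{n-1})}+O\big(\E^{-2ct}\big),\qquad
\frac{X_+'(v_\infty)}{X_+(v_\infty)}=-\frac{\theta'(Z_n)}{\theta(Z_n)}+O\big(\E^{-2ct}\big).
\end{gather}
If $\delta$ and $c$ are chosen for $\varepsilon/2$ instead of $\varepsilon$, then for large $t$ these formulas also hold with $n\pm1$ in place of $n$.

On the other hand, $D_+$ does not depend on $n$. So \eqref{weyl}, \eqref{Binf}, and~\eqref{defv} yield the Taylor expansion
\begin{gather*}
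\frac{X_+(v,n,t)}{X_+(v,n-1,t)}=\frac{\Psi_+(n,t)}{B\,\Psi_+(n-1,t)}
=\frac{a(n-1,t)}{\ti a}\Big(1+Y\big(b(n,t)-\ti b\big)(v-v_\infty)+\cdots\Big).
\end{gather*}
Hence we have the exact identities
\begin{gather*}
a(n,t)^2=\ti a^2\,\frac{X_+(v_\infty,n+1,t)^2}{X_+(v_\infty,n,t)^2},\qquad
b(n,t)=\ti b+\frac1Y\bigg(\frac{X_+'}{X_+}(v_\infty,n,t)-\frac{X_+'}{X_+}(v_\infty,n-1,t)\bigg).
\end{gather*}
Inserting~\eqref{final} and using $a(n,t)>0$, we obtain~\eqref{estim} with $C(\varepsilon)=2c$.

Finally, $\Pi_{j+1}=\Pi_j\beta_{z_j}$ for $1\le j\le\aleph$. By~\eqref{Deltaj} and the definition of $Y$,
\begin{gather*}
\Delta_j-\Delta_{j+1}=2\int_{\si_-}\log|\beta_{z_j}|\,\frac{\dd\la}{|\mathcal R|^{1/2}}\,\bigg(\int_{b+2a}^{-1}\frac{\dd\la}{|\mathcal R|^{1/2}}\bigg)^{-1}.
\end{gather*}
The substitution $\la=\frac12(s+s^{-1})$ turns $|\mathcal R|^{-1/2}|\dd\la|$ into $2|\ti{\mathcal P}(s)|^{-1}|\dd s|$, which gives~\eqref{shift}. Theorem~\ref{thm:main} is proved.

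\end{document}
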